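\documentclass{amsart}

\title[A variational proof of the majorization theorem]{A variational proof of the majorization theorem for simple C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\spec}{\mathrm{sp}}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{46L05}
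\keywords{Convex Hull of Unitary Orbits; Majorization; Simple C$^*$-Algebras; Traces; Passivity}

\begin{abstract}
In this paper, we give a short, elementary proof of the theorem of Ng and Skoufranis that tracial majorization describes the closed convex hull of the unitary orbit of a self-adjoint operator. The proof maximizes a linear functional over the orbit and extracts the relevant traces from the second derivative test. It uses neither classification results nor von Neumann algebras, and it applies to every unital, simple C$^*$-algebra with a tracial state.
\end{abstract}

\maketitle

\section{Introduction}

Averaging over unitary conjugates is one of the basic operations on a unital C$^*$-algebra, and it is natural to ask which operators can be approximated by averages of a fixed self-adjoint operator $b$. For matrices the answer is classical: they are the self-adjoint matrices whose eigenvalue lists are majorized by that of $b$ in the sense of Hardy, Littlewood, and P\'{o}lya (see \cite{A1989, HLP1952}). Analogues for von Neumann algebras are due to Kamei \cite{K1983} and to Hiai and Nakamura \cite{HN1991}, and Skoufranis \cite{S2016} treated certain C$^*$-algebras of real rank zero.

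Ng and Skoufranis \cite[Theorem 5.3]{NS2017} considered unital, separable, simple, non-elementary C$^*$-algebras that have a tracial state, real rank zero, and strict comparison and cancellation of projections. They showed that a self-adjoint operator $a$ in such an algebra lies in the closed convex hull of the unitary orbit of $b$ exactly when $b$ majorizes $a$ with respect to every tracial state. Their proof uses classification results to move $a$ and $b$ into a tracially AF subalgebra, where the problem is reduced to matrices by a series of perturbations.

The simplest proof known to us until now is that of Ng, Robert, and Skoufranis \cite{NRS2018}, who characterized these convex hulls in all unital C$^*$-algebras and deduced the simple case as \cite[Corollary 4.5]{NRS2018}. They pass to the bidual by a Hahn--Banach argument and solve the problem in an arbitrary von Neumann algebra. This involves a simultaneous normal form for two operators with finite spectrum, obtained by induction from the comparison theory of projections, then Dixmier's approximation theorem and the center-valued trace for finite algebras, and then an extension to the general case. Simplicity does not remove these steps, as the bidual of an infinite dimensional, unital, simple C$^*$-algebra with a tracial state has both finite and properly infinite summands.

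The purpose of this paper is to prove the theorem of Ng and Skoufranis directly, assuming only that the algebra is unital, simple, and has a tracial state. The statement in this generality is the one in \cite{NRS2018}; our contribution is the proof. It never constructs an average and never compares projections. Instead, it starts from a functional that separates $a$ from the orbit of $b$ and manufactures traces out of that functional. The tools are the continuous functional calculus, the Hahn--Banach Theorem, the Jordan decomposition of a functional, and one limit along an ultrafilter. The remaining four sections are arranged as follows.

In Section 2 majorization is recalled and rewritten in terms of the functions $(x-t)_+$. This material is standard, and includes the easy half of the theorem.

In Section 3 we study a functional $\varphi$ whose maximum over the unitary orbit of $b$ is attained at $b$. For states, this is the passivity condition of Pusz and Woronowicz \cite{PW1978} for the Hamiltonian $-b$. The second derivative test shows that $\varphi(z^*z) \leq \varphi(zz^*)$ whenever $z$ maps the part of $b$ below a level $t$ into the part above $t$. For states, this is the spectral passivity of De Canni\`{e}re \cite{D1982}. Thus the idea of this section comes from \cite{PW1978, D1982}; we give a short proof that does not need $\varphi$ to be positive.

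In Section 4 this inequality is used to produce an increasing family of tracial functionals $\rho_t$ such that $\varphi \geq \rho_t$ where $b > t$ and $\varphi \leq \rho_t$ where $b < t$. The construction adapts the way traces are built from decompositions $y = \sum_i x_i^*x_i$ by Cuntz and Pedersen \cite{CP1979}, and uses the easy, invertible case of Pedersen's Riesz decomposition \cite{P1969}.

Finally, in Section 5 a summation by parts, like the one in the classical proofs of majorization inequalities, shows that $\varphi(a) \leq \varphi(b)$ if $b$ majorizes $a$. Since any functional can be made to attain its maximum by passing to bounded sequences, the main result, Theorem \ref{thm:main}, follows.

\section{Preliminaries on Majorization}

This section fixes notation and collects the elementary facts that will be needed. For a unital C$^*$-algebra $\A$, we write $\A_\sa$, $\A_+$, $\U(\A)$, and $T(\A)$ for the self-adjoint elements, positive elements, unitaries, and tracial states. For $b \in \A_\sa$, we write $\spec(b)$ for the spectrum, $b_\pm$ for the positive and negative parts, and $\cconv(\U(b))$ for the norm-closed convex hull of
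\[
\U(b) = \{u^*bu \mid u \in \U(\A)\}.
\]
Scalars are identified with multiples of the unit, and $[x,y] = xy - yx$.

A \emph{self-adjoint functional} is a bounded linear functional that is real on $\A_\sa$. Such functionals are ordered by their values on $\A_+$. As the unitaries span $\A$, a functional is tracial if and only if it is invariant under unitary conjugation. Hence, by the uniqueness of the Jordan decomposition \cite[Theorem 3.2.5]{P1979}, every tracial self-adjoint functional is a difference of two positive tracial functionals.

An element $c \in \A$ is \emph{full} if it lies in no proper two-sided ideal. In this case
\begin{equation}
\label{eq:full}
\sum_i v_i^*v_i = 1 \quad \text{for some finite family } (v_i) \text{ in } c\A.
\end{equation}
Indeed, if $1 = \sum_i x_i c y_i$, then $y = \sum_i (cy_i)^*(cy_i)$ satisfies $1 \leq \|\sum_i x_ix_i^*\|\, y$, so we may take $v_i = cy_iy^{-1/2}$.

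\begin{defn}
For $x \in \A_\sa$ and $\tau \in T(\A)$, let $\mu_{\tau,x}$ be the spectral measure of $x$ with respect to $\tau$. The \emph{eigenvalue function} of $x$ is
\[
\lambda^\tau_x(s) = \inf\{t \in \bR \mid \mu_{\tau,x}((t,\infty)) \leq s\}, \qquad s \in [0,1).
\]
For $a, b \in \A_\sa$, we write $a \prec_\tau b$ if $\int_0^r \lambda^\tau_a(s)\,ds \leq \int_0^r \lambda^\tau_b(s)\,ds$ for all $r \in [0,1]$, with equality for $r = 1$. We write $a \prec b$ in $\A$ if $a \prec_\tau b$ for all $\tau \in T(\A)$.
\end{defn}

Eigenvalue functions can be eliminated by the following classical observation.

\begin{lem}
\label{lem:HLP}
Let $a, b \in \A_\sa$ and $\tau \in T(\A)$. Then $a \prec_\tau b$ if and only if $\tau(a) = \tau(b)$ and $\tau((a-t)_+) \leq \tau((b-t)_+)$ for all $t \in \bR$.
\end{lem}

\begin{proof}
For $x \in \A_\sa$, the function $\lambda^\tau_x$ is bounded and non-increasing, and has distribution $\mu_{\tau,x}$. Hence $\tau(x) = \int_0^1 \lambda^\tau_x(s)\,ds$ and $\tau((x-t)_+) = \int_0^1 (\lambda^\tau_x(s) - t)_+\,ds$. By monotonicity,
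\begin{align*}
\tau((x-t)_+) &= \max_{r \in [0,1]} \left( \int_0^r \lambda^\tau_x(s)\,ds - rt \right), \\
\int_0^r \lambda^\tau_x(s)\,ds &= \min_{t \in \bR} \big( rt + \tau((x-t)_+) \big).
\end{align*}
Each formula gives one implication.
\end{proof}

By Lemma \ref{lem:HLP} and the identity $(t-x)_+ = (x-t)_+ - (x-t)$, the relation $a \prec b$ implies $\alpha a + \beta \prec \alpha b + \beta$ for all $\alpha, \beta \in \bR$. It is also unaffected by conjugating $b$ by a unitary, and it persists in any larger C$^*$-algebra with the same unit, as tracial states restrict to tracial states.

\begin{lem}
\label{lem:easy}
Let $a, b \in \A_\sa$.
\begin{enumerate}
\item If $a \in \cconv(\U(b))$, then $a \prec b$.
\item If $\A$ is simple, $T(\A) \neq \emptyset$, and $a \prec b$, then $\spec(a) \subseteq \conv(\spec(b))$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\tau \in T(\A)$ and $t \in \bR$, the function
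\[
x \mapsto \tau((x-t)_+) = \sup\{\tau((x-t)c) \mid c \in \A,\ 0 \leq c \leq 1\}
\]
on $\A_\sa$ is convex, continuous, and unitarily invariant. So (1) follows from Lemma \ref{lem:HLP}.

For (2), take $\tau \in T(\A)$, which is faithful by simplicity. If $t = \max \spec(b)$, then $\tau((a-t)_+) \leq \tau((b-t)_+) = 0$, so $a \leq t$. The lower bound follows from $-a \prec -b$.
\end{proof}

\section{A Variational Argument on Unitary Orbits}

In this section we apply the first and second derivative tests on a unitary orbit. Here and in the next section, $\B$ is a unital C$^*$-algebra, which need not be simple, and $b \in \B_\sa$ is fixed.

\begin{defn}
A self-adjoint functional $\varphi$ on $\B$ \emph{peaks at} $b$ if $\varphi(u^*bu) \leq \varphi(b)$ for all $u \in \U(\B)$.
\end{defn}

The parts of $b$ above and below a level $t \in \bR$ will be represented by the right ideals
\[
\R^+_t = \left\{x \in \B \,\middle|\, \lim_{r \to \infty} e^{-r(b-t)}x = 0\right\}, \qquad
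\R^-_t = \left\{x \in \B \,\middle|\, \lim_{r \to \infty} e^{r(b-t)}x = 0\right\},
\]
where the limits are in norm. Clearly $\R^+_t \subseteq \R^+_s$ for $s \leq t$. If $g : \bR \to \bR$ is continuous and vanishes on $(-\infty,t]$, then $e^{-r(s-t)}g(s) \to 0$ uniformly for $s \in \spec(b)$, so $g(b) \in \R^+_t$. Likewise $g(b) \in \R^-_t$ if $g$ vanishes on $[t,\infty)$.

\begin{lem}[compare \cite{PW1978, D1982}]
\label{lem:passive}
Suppose $\varphi$ peaks at $b$. Then:
\begin{enumerate}
\item $\varphi(xc) = \varphi(cx)$ for all $x \in \B$ and $c \in C^*(b,1)$.
\item If $t \in \bR$ and $z = xy^*$ with $x \in \R^+_t$ and $y \in \R^-_t$, then $\varphi(z^*z) \leq \varphi(zz^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $h \in \B_\sa$, the function $r \mapsto \varphi(e^{irh}be^{-irh})$ has a maximum at $r = 0$. Therefore
\[
\varphi([h,b]) = 0 \qquad\text{and}\qquad \varphi([h,[h,b]]) \geq 0.
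\]
By the equation and linearity, (1) holds for $c = b$. The elements $c$ for which it holds form a closed unital subalgebra, so (1) follows.

For (2), let $z_r = e^{-rb}ze^{rb}$, so that $\frac{d}{dr}z_r = [z_r,b]$ and $\frac{d}{dr}z_r^* = -[z_r^*,b]$. Writing $z_r = h + ik$ with $h, k \in \B_\sa$, we find
\[
\frac{d}{dr}[z_r,z_r^*] = -[z_r^*,[z_r,b]] - [z_r,[z_r^*,b]] = -2[h,[h,b]] - 2[k,[k,b]].
\]
Thus $r \mapsto \varphi([z_r,z_r^*])$ is non-increasing. It tends to $0$ as $r \to \infty$, because
\[
z_r = \big(e^{-r(b-t)}x\big)\big(e^{r(b-t)}y\big)^* \to 0.
\]
Hence its value $\varphi(zz^*) - \varphi(z^*z)$ at $r = 0$ is non-negative.
\end{proof}

\section{A Monotone Family of Traces}

The goal of this section is to compare a functional that peaks at $b$ with traces. The matrix case shows what to expect.

\begin{exam}
Let $b = \diag(\beta_1,\ldots,\beta_n)$ and $d = \diag(\delta_1,\ldots,\delta_n)$ have non-increasing real entries, so that $\varphi = \Tr(d\,\cdot\,)$ peaks at $b$. For $\beta_n < t < \beta_1$, put $\rho_t = \min\{\delta_i \mid \beta_i > t\}\,\Tr$. Then $\rho_t$ increases with $t$, lies below $\varphi$ on the corner where $b > t$, and lies above $\varphi$ on the corner where $b < t$.
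\end{exam}

\begin{lem}
\label{lem:traces}
Suppose $\varphi$ peaks at $b$, and that $(b-t)_+$ and $(b-t)_-$ are full in $\B$ for all $t \in (-1,1)$. Then there are tracial self-adjoint functionals $\rho_t$ on $\B$, for $t \in (-1,1)$, such that for all $y \in \B_+$ and all continuous $g : \bR \to [0,\infty)$:
\begin{enumerate}
\item[(a)] $\rho_s \leq \rho_t$ if $s \leq t$,
\item[(b)] $\varphi(yg(b)) \geq \rho_t(yg(b))$ if $g$ vanishes on $(-\infty,t]$, and
\item[(c)] $\varphi(yg(b)) \leq \rho_t(yg(b))$ if $g$ vanishes on $[t,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $t$, and let $P$ be the cone of invertible positive elements of $\B$. Call a finite family $X = (x_i)$ with $\sum_i x_i^*x_i = y \in P$ an \emph{upper decomposition} of $y$ if it lies in $\R^+_t$, and a \emph{lower decomposition} if it lies in $\R^-_t$. In either case put
\[
\varphi[X] = \sum_i \varphi(x_ix_i^*).
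\]
By \eqref{eq:full}, the unit has an upper decomposition $(v_i)$ and a lower decomposition $(w_j)$. Hence each $y \in P$ has the decompositions $(v_iy^{1/2})$ and $(w_jy^{1/2})$. Define
\[
\rho_t(y) = \inf\{\varphi[X] \mid X \text{ is an upper decomposition of } y\}.
\]

Let $X = (x_i)$ be an upper and $F = (f_j)$ a lower decomposition of $y$. The elements $z_{ij} = x_iy^{-1/2}f_j^*$ satisfy $\sum_j z_{ij}z_{ij}^* = x_ix_i^*$ and $\sum_i z_{ij}^*z_{ij} = f_jf_j^*$. Applying Lemma \ref{lem:passive}(2) to each $z_{ij}$ and summing gives $\varphi[F] \leq \varphi[X]$. Thus $\rho_t(y)$ is finite, and
\begin{equation}
\label{eq:sandwich}
\varphi[F] \leq \rho_t(y) \leq \varphi[X].
\end{equation}

We claim that $\rho_t$ is additive on $P$. Let $y = y_1 + y_2$ with $y_1, y_2 \in P$. Concatenating upper decompositions of $y_1$ and $y_2$ shows that $\rho_t(y) \leq \rho_t(y_1) + \rho_t(y_2)$. Conversely, if $X = (x_i)$ is an upper decomposition of $y$, then $X_l = (x_iy^{-1/2}y_l^{1/2})_i$ is an upper decomposition of $y_l$, and $\varphi[X_1] + \varphi[X_2] = \varphi[X]$. This proves the claim.

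Since $\rho_t$ is also positively homogeneous and $\B_\sa = P - P$, it extends to a linear functional on $\B$ that is real on $\B_\sa$. By \eqref{eq:sandwich}, the linear functional $y \mapsto \rho_t(y) - \sum_j \varphi(w_jyw_j^*)$ is non-negative on $P$, and hence on $\B_+$ (consider $y + \epsilon$ and let $\epsilon \to 0$). Positive functionals are bounded, so $\rho_t$ is bounded. For $u \in \U(\B)$, replacing $(x_i)$ with $(x_iu)$ turns upper decompositions of $y$ into those of $u^*yu$ without changing $\varphi[X]$. So $\rho_t$ is tracial.

Property (a) holds because $\R^+_t \subseteq \R^+_s$. For (b), let $x = g(b)^{1/2}y^{1/2} \in \R^+_t$. Adjoining $x$ to the family $(\sqrt{\epsilon}\,v_i)$ gives an upper decomposition of $x^*x + \epsilon$. Letting $\epsilon \to 0$ in \eqref{eq:sandwich}, we obtain $\rho_t(x^*x) \leq \varphi(xx^*)$. The left side is $\rho_t(yg(b))$ as $\rho_t$ is tracial, and the right side is $\varphi(yg(b))$ by Lemma \ref{lem:passive}(1). For (c), we have $x \in \R^-_t$, and the same argument applies with $(\sqrt{\epsilon}\,w_j)$ and the other half of \eqref{eq:sandwich}.
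\end{proof}

\section{The Main Result}

In this section we test majorization against the traces of Lemma \ref{lem:traces} and deduce the theorem. The first step is to cut $a$ and $b$ into thin horizontal slices and compare them one slice at a time.

\begin{lem}
\label{lem:slices}
Under the hypotheses of Lemma \ref{lem:traces}, let $a \in \B_\sa$ be such that $a \prec b$ in $\B$, and suppose $\|a\|, \|b\| \leq 1$. Then $\varphi(a) \leq \varphi(b)$.
\end{lem}

\begin{proof}
Of the hypotheses on $\varphi$, we will use only their consequences (a), (b), and (c). These are preserved when $\rho_0$ is subtracted from $\varphi$ and from every $\rho_t$. Moreover $\rho_0(a) = \rho_0(b)$, since $\rho_0$ is a difference of positive tracial functionals. Thus we may assume that $\rho_0 = 0$, so that $\rho_t$ is positive for $t \geq 0$.

Fix $n \geq 2$. For $0 \leq k \leq n-1$, let
\[
g_k(s) = \min\{1, (ns-k)_+\}, \qquad a_k = g_k(a), \qquad b_k = g_k(b).
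\]
Then $g_0 \geq g_1 \geq \cdots \geq g_{n-1}$, and $g_k$ is $0$ on $(-\infty,\frac{k}{n}]$ and $1$ on $[\frac{k+1}{n},\infty)$. Furthermore
\begin{equation}
\label{eq:layers}
\sum_{k=j}^{n-1} g_k(s) = n\left(s - \tfrac{j}{n}\right)_+ \qquad \text{for } s \leq 1 \text{ and } 0 \leq j \leq n-1.
\end{equation}

Let $1 \leq k \leq n-1$. By (c) at $t = \frac{k}{n}$, and then because $\rho_{k/n}$ is a positive trace,
\[
\varphi(a_k(1-b_{k-1})) \leq \rho_{k/n}(a_k(1-b_{k-1})) \leq \rho_{k/n}(a_k(1-b_k)).
\]
By (b) at $t = 0$ with $g = g_{k-1} - g_k$, and then by (b) at $t = \frac{k}{n}$ with $g = g_k$,
\[
\varphi((1-a_k)b_{k-1}) \geq \varphi((1-a_k)b_k) \geq \rho_{k/n}((1-a_k)b_k).
\]
Subtracting the second line from the first gives
\[
\varphi(a_k - b_{k-1}) \leq \rho_{k/n}(a_k - b_k).
\]
Now sum over $k$, writing $\rho_{k/n} = \sigma_1 + \cdots + \sigma_k$ where $\sigma_j = \rho_{j/n} - \rho_{(j-1)/n}$. Each $\sigma_j$ is a positive tracial functional by (a). Hence \eqref{eq:layers} and Lemma \ref{lem:HLP} yield
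\[
n\varphi(a_+ - b_+) - \varphi(a_0 - b_{n-1}) \leq n\sum_{j=1}^{n-1} \sigma_j\left( \left(a - \tfrac{j}{n}\right)_+ - \left(b - \tfrac{j}{n}\right)_+ \right) \leq 0.
\]
Therefore $\varphi(a_+ - b_+) \leq \frac{1}{n}\|\varphi\|$ for all $n$, and so $\varphi(a_+) \leq \varphi(b_+)$.

Finally, (a), (b), and (c) remain true when $\varphi$, $b$, and $\rho_t$ are replaced with $-\varphi$, $-b$, and $-\rho_{-t}$. As $-a \prec -b$, the same argument gives $-\varphi(a_-) \leq -\varphi(b_-)$. Adding the two inequalities completes the proof.
\end{proof}

\begin{thm}
\label{thm:main}
Let $\A$ be a unital, simple C$^*$-algebra with $T(\A) \neq \emptyset$, and let $a, b \in \A_\sa$. Then $a \in \cconv(\U(b))$ if and only if $a \prec_\tau b$ for all $\tau \in T(\A)$.
\end{thm}

\begin{proof}
One implication is Lemma \ref{lem:easy}(1). Conversely, suppose $a \prec b$. If $b$ is a scalar, then $a = b$ by Lemma \ref{lem:easy}(2). Otherwise, after applying one affine map to both $a$ and $b$, we may assume that $\conv(\spec(b)) = [-1,1]$. Then $\|a\| \leq 1$ by Lemma \ref{lem:easy}(2). For $t \in (-1,1)$, the elements $(b-t)_\pm$ are non-zero, and therefore full in $\A$.

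By the Hahn--Banach Theorem, it suffices to show that every self-adjoint functional $\psi$ on $\A$ satisfies
\[
\psi(a) \leq \gamma := \sup\{\psi(x) \mid x \in \U(b)\}.
\]
Choose $u_n \in \U(\A)$ with $\psi(u_n^*bu_n) \to \gamma$. Let $\B = \ell_\infty(\bN,\A)$, which contains $\A$ as the constant sequences. Fix a free ultrafilter $\omega$ on $\bN$, and define
\[
\varphi((x_n)_{n \geq 1}) = \lim_{n \to \omega} \psi(x_n) \qquad\text{and}\qquad \tilde{b} = (u_n^*bu_n)_{n \geq 1}.
\]
Then $\varphi$ is a self-adjoint functional on $\B$ with $\varphi(\tilde{b}) = \gamma$. Every unitary conjugate of $\tilde{b}$ in $\B$ is a sequence in $\U(b)$, so $\varphi$ peaks at $\tilde{b}$.

Since $\tilde{b}$ is unitarily equivalent to $b$ in $\B$, we have $\|\tilde{b}\| = 1$ and $a \prec \tilde{b}$ in $\B$, and the elements $(\tilde{b}-t)_\pm$ are full in $\B$ for $t \in (-1,1)$. Hence Lemma \ref{lem:slices} gives
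\[
\psi(a) = \varphi(a) \leq \varphi(\tilde{b}) = \gamma. \qedhere
\]
\end{proof}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 5.3]{NS2017}, whose further hypotheses (separable, non-elementary, real rank zero, strict comparison, and cancellation) were not needed. As the proof is by separation, it does not give the explicit bound on the number of unitaries found in \cite[Section 6]{NS2017}. As it relies on fullness, it does not cover the general non-simple case of \cite[Theorem 1.1]{NRS2018}.
\end{rem}

\end{document}
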